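# Forward filtering under the weak Hörmander condition: a proof along stochastic characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pascucci and Pesce showed that the conditional law of a partially observed kinetic diffusion is the normalized fundamental solution of a degenerate SPDE. We give a simpler, self-contained proof, which includes the construction of the fundamental solution and its Gaussian bounds. Along the stochastic characteristics the whole parametrix series converges, one explicit barrier gives the lower bound, and the filter solves an ordinary Fokker–Planck equation. No stochastic control is used.

## 1 Introduction

The position and velocity of a particle driven by $dX=V\,ds$, $dV=dW$ have a smooth joint density, although the noise reaches the position only through the drift. This is the basic instance of the weak Hörmander condition. We consider the partially observed version

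$$
\begin{cases}
dX_s=V_s\,ds,\\
dV_s=b(s,Z_s,Y_s)\,ds+\bar\sigma(s,Z_s,Y_s)\,dW^1_s+\hat\sigma(s,Z_s,Y_s)\,dW^2_s,\\
dY_s=h(s,Z_s,Y_s)\,ds+\theta(s,Y_s)\,dW^1_s,
\end{cases}\tag{1.1}
$$

where $Z=(X,V)$ is the signal, $Y$ is the observation and $(W^1,W^2)$ is a planar Brownian motion. The main theorem of Pascucci and Pesce [14, §3.1] states that, if $Z_t=z$ and $\mathcal F^Y_{t,T}=\sigma(Y_s,\ t\le s\le T)$, then

$$
\mathbb E\big[\varphi(Z_T)\mid\mathcal F^Y_{t,T}\big]=\int\hat{\mathbf\Gamma}(t,z;T,\zeta)\varphi(\zeta)\,d\zeta,\tag{1.2}
$$

where $\hat{\mathbf\Gamma}$ is the normalized fundamental solution of the forward filtering SPDE.

Most of the difficulty lies in constructing that kernel. In [13, 14] an Itô–Wentzell transform produces a PDE with nonlinear drift, which is then linearized. The Gaussian constants deteriorate along the parametrix series, so the series is truncated and the remainder is estimated by the stochastic control method of Delarue and Menozzi [5]. Formula (1.2) is then checked, following Krylov and Zatezalo [8], through a second degenerate PDE in the variables $(x,v,y)$. Truncation of the series is also used in the heat kernel estimates of [3, 12], on which the recent paper [11] builds. Zhang and Zhang [18] obtain existence and regularity of the filtering density by a different route, a regularity theory in anisotropic Besov spaces.

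Our proof makes four changes.

1. We follow the full stochastic characteristics, transport included. No drift is left to linearize, and the cancellation needed for second derivatives becomes exact.
2. The Cauchy–Schwarz inequality bounds all iterated kernels by one Gaussian (Lemma 4.1). There is no remainder to estimate.
3. The lower bound follows by comparison with one explicit function.
4. Given $Y$, the signal is an ordinary diffusion in the characteristic coordinates. Hence (1.2) follows from a uniqueness statement, which reuses the first parametrix estimate.

**Example.** Let $b=h=0$, $\theta=1$, and let $\bar\sigma,\hat\sigma$ be constant. Given $Y$, the vector $Z_s$ is Gaussian, with Kolmogorov's covariance, and it is centred at the solution of $dX=V\,ds$, $dV=\bar\sigma\,dY$. Our parametrix is the variable-coefficient version of this density.

Several devices are borrowed. Stochastic characteristics and the decomposition of the signal go back to Kunita [9, 10]. Splitting a Gaussian exponent is classical in Levi's method [7, Ch. 9], and a related estimate for long convolutions appears in [6, Prop. 4.2]. Gaussian barriers for Kolmogorov operators are used in [1]. Subtracting a stochastic convolution is familiar from [4], and the uniqueness argument adapts that of Bass and Perkins [2].

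We prove (1.2) under the hypotheses of [14], with a weaker decay condition. Two auxiliary assertions of [14] need correction: the existence of second derivatives when the lower-order coefficients are merely continuous, and the uniformity in $z$ of the bounds for the *unnormalized* kernel. We prove corrected forms and give counterexamples to the original ones in §3.2. The backward filtering formula, which [14] derives only informally, is not treated.

Section 2 states the results on SPDEs, and Section 3 deduces the filtering theorem. Section 4 proves the results of Section 2. Section 5 lists the standard tools that we quote.

## 2 Fundamental solution of Langevin-type SPDEs

Points of $\mathbb R\times\mathbb R^d$ are written $z=(x,v)$ and $\zeta=(\xi,\nu)$. We set $\partial_i=\partial_{\nu_i}$ and $\langle\zeta\rangle=(1+|\zeta|^2)^{1/2}$, and $\nabla$ is the full spatial gradient. Repeated indices are summed from $1$ to $d$.

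For $\gamma\ge0$, $\|\cdot\|_\gamma$ is the norm of $C_b^\gamma$. The class $bC^\gamma$ consists of the Borel functions $f_s(\zeta)$ with $f_s\in C_b^\gamma$ and $\sup_{s\le T}\|f_s\|_\gamma<\infty$. Predictable fields with paths in $bC^\gamma$ form the class $\mathbf{bC}^\gamma$. Filtrations satisfy the usual conditions.

Let $W$ be a real Brownian motion and $\mathbf B=\partial_s+\nu_1\partial_\xi$. With $a$ symmetric, consider

$$
d_{\mathbf B}u=\mathcal Au\,ds+\mathcal Gu\,dW,\qquad
\mathcal A=\tfrac12a^{ij}\partial_{ij}+b^i\partial_i+c,\quad \mathcal G=\sigma^i\partial_i+h.\tag{2.1}
$$

**Definition 2.1.** A *solution* on $[t_0,T]$ is a continuous predictable field, twice continuously differentiable in $\nu$, such that for every $\zeta$, with $\zeta_r=(\xi+(r-t_0)\nu_1,\nu)$,

$$
u_s(\zeta_s)=u_{t_0}(\zeta)+\int_{t_0}^s\mathcal Au_r(\zeta_r)\,dr+\int_{t_0}^s\mathcal Gu_r(\zeta_r)\,dW_r.\tag{2.2}
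$$

A *fundamental solution* is a kernel $\mathbf\Gamma(t,z;s,\zeta)$ that is a solution in $(s,\zeta)$ on $[t_0,T]$ for all $t_0>t$ and satisfies the following *initial condition*: for $\varphi\in C_b$, $\int\mathbf\Gamma(t,z;s,\zeta)\varphi(z)\,dz\to\varphi(z_0)$ as $s\downarrow t$ and $\zeta\to z_0$.

**Assumption 2.2 (Regularity).** For some $\alpha\in(0,1)$, we have $a\in\mathbf{bC}^\alpha$, $\sigma\in\mathbf{bC}^{3+\alpha}$, $h\in\mathbf{bC}^2$ and $b,c\in\mathbf{bC}^0$.

**Assumption 2.3 (Coercivity).** $a-\sigma\sigma^*\ge mI$ for a positive random variable $m$.

**Assumption 2.4 (Flattening).** For some $\varepsilon>0$, the field $\langle\zeta\rangle^\varepsilon(|\nabla\sigma|+|\nabla^2\sigma|+|\nabla h|)$ is almost surely bounded.

The stochastic characteristics $\Theta_s=(\Theta^0_s,\Theta^v_s)$, where $\Theta^v=(\Theta^1,\dots,\Theta^d)$, solve

$$
d\Theta^0_s=\Theta^1_s\,ds,\qquad d\Theta^v_s=-\sigma_s(\Theta_s)\,dW_s,\qquad\Theta_0(w)=w.\tag{2.3}
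$$

For $t,s\in[0,T]$ in either order, put

$$
\Theta_{t,s}=\Theta_s\circ\Theta_t^{-1},\qquad J_s=\int_0^sh_r(\Theta_r)\,dW_r,\qquad J_{t,s}=(J_s-J_t)\circ\Theta_t^{-1}.\tag{2.4}
$$

**Lemma 2.5.** *Let $\beta=\min(\alpha,1/4)$. There is a finite random variable $C$ such that, for all $t,s$,*

$$
\|\nabla\Theta_{t,s}-I\|_0\le C|s-t|^\beta,\qquad\|\nabla\Theta_{t,s}\|_{1+\beta}\le C.\tag{2.5}
$$

*There are also predictable fields $K,R$, with $K,\nabla K,\nabla^2K$ jointly continuous, such that*

$$
\|\nabla K_s\|_{1+\beta}+\|R_s\|_\beta\le C,\qquad K_s(\Theta_s)=J_s+\int_0^s\big(R_r-\tfrac12h_r^2\big)(\Theta_r)\,dr.\tag{2.6}
$$

Set $q=(d+3)/2$ and

$$
\Gamma_\lambda(\tau,x,v)=\tau^{-q}\exp\Big(-\frac1{2\lambda}\Big(\frac{x^2}{\tau^3}+\frac{|v|^2}\tau\Big)\Big).
$$

We also use the operators $\mathcal S=\sigma^i\partial_i$, $\mathcal T=\frac12\sigma^i\sigma^j\partial_{ij}$ and $L^0=\mathcal A+\mathcal T-\mathcal S\mathcal G$.

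**Theorem 2.6.** *Under Assumptions 2.2–2.4 there is a kernel $\mathbf\Gamma$, adapted in $s$, with the following properties.*

*(i) The functions $\mathbf\Gamma$ and $\nabla_\nu\mathbf\Gamma$ are continuous in $(s,\zeta)$. The initial condition holds, and $\mathbf\Gamma(t,z;s,\zeta)\,d\zeta\to\delta_z$ weakly as $s\downarrow t$. There are positive random variables $\lambda,\mu$ such that, for all $t<s$ and all $z,\zeta$, with $\tau=s-t$ and $k=1$,*

$$
\mu^{-1}\Gamma_{1/\lambda}(\tau,\zeta-\Theta_{t,s}z)\le e^{-J_{t,s}(z)}\,\mathbf\Gamma(t,z;s,\zeta)\le\mu\,\Gamma_\lambda(\tau,\zeta-\Theta_{t,s}z),\tag{2.7}
$$

$$
e^{-J_{t,s}(z)}\,|\nabla_\nu^k\mathbf\Gamma(t,z;s,\zeta)|\le\mu\,\tau^{-k/2}\,\Gamma_\lambda(\tau,\zeta-\Theta_{t,s}z).\tag{2.8}
$$

*(ii) If $b,c\in\mathbf{bC}^\alpha$, then $\mathbf\Gamma$ is a fundamental solution of (2.1), $\nabla_\nu^2\mathbf\Gamma$ is continuous in $(s,\zeta)$, and (2.8) holds for $k=2$. Moreover $u=\mathbf\Gamma(t,z;\cdot,\cdot)$ satisfies*

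$$
d[u_s(\Theta_s)]=(L^0u_s)(\Theta_s)\,ds+(h_su_s)(\Theta_s)\,dW_s.\tag{2.9}
$$

*(iii) If $(b^n,c^n)\to(b,c)$ pointwise and boundedly, the kernels converge pointwise, and (i) holds with $\lambda,\mu$ independent of $n$.*

**Remark 2.7.** In [14] the Gaussian is evaluated at $(g^{\rm IW}_{t,s})^{-1}(\zeta)-\gamma_s$. Here $g^{\rm IW}$ is the flow (2.3) with the first coordinate frozen, and $\gamma$ is the integral curve, starting at $z$, of the pull-back of $\nu_1\partial_\xi$ by $g^{\rm IW}_{t,s}$. The two forms of the bounds are equivalent.

Indeed, by the Itô–Wentzell formula $g^{\rm IW}_{t,s}(\gamma_s)$ solves the SDE in (2.3), so it equals $\Theta_{t,s}z$. The proof of (2.5) also applies to $g^{\rm IW}$. Since $g^{\rm IW}_{t,s}$ fixes the first coordinate, it is therefore bi-Lipschitz for the norms $(x^2/\tau^3+|v|^2/\tau)^{1/2}$, uniformly in $\tau\le T$.

**Remark 2.8.** The substitution $(s,\xi)\mapsto(T-s,-\xi)$, with Brownian motion $W_T-W_{T-s}$, turns a backward Itô SPDE of the same type into (2.1). Thus Theorem 2.6 also gives the backward fundamental solution, with bounds centred on the time-reversed characteristics.

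The last statement of this section is deterministic. Fix a sample point at which (2.5) holds.

- We write $\mathcal Df=F$ if $s\mapsto f_s(\Theta_sw)$ is a primitive of $s\mapsto F_s(\Theta_sw)$ for every $w$.
- An operator $L=\frac12\bar a^{ij}\partial_{ij}+\bar b^i\partial_i+\bar c$ is *admissible* if $\bar a\in bC^\beta$ is symmetric, $\bar a\ge mI$ for some $m>0$, and $\bar b,\bar c\in bC^0$.
- A *test function* is an $f$ with $f,\nabla f,\nabla^2f$ bounded and continuous and $\mathcal Df\in bC^0$.

**Proposition 2.9.** *Let $L$ be admissible. There is at most one measurable family of measures $(\pi_s)_{s\le T}$, bounded in total variation, such that for every $s$ and every test function on $[0,s]$,*

$$
\pi_s(f_s)=f_0(z)+\int_0^s\pi_r(\mathcal Df_r+Lf_r)\,dr.\tag{2.10}
$$

## 3 The filtering problem

### 3.1 Forward filtering SPDE

In this section $d=1$, a prime denotes $\partial_\nu$, and $b,h$ are the coefficients of (1.1).

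**Assumption 3.1.** The functions $\theta$ and $\hat\sigma$ are bounded below by a positive constant, and

$$
\bar\sigma\in bC^{3+\alpha},\quad\hat\sigma\in bC^{2+\alpha},\quad\theta\in bC^\alpha,\quad b\in bC^1,\quad h\in bC^2.
$$

For some $\varepsilon>0$, the function $\langle z\rangle^\varepsilon(|\nabla_z\bar\sigma|+|\nabla_z^2\bar\sigma|+|\nabla_zh|)$ is bounded.

Let $(Z,Y)$ solve (1.1) with $Z_t=z$ and $Y_t$ arbitrary. From now on all coefficients are evaluated at $y=Y_s$. Put

$$
\tilde h=\frac h\theta,\qquad \tilde W_s=\int_t^s\frac{dY_r}{\theta_r},\qquad \varrho_s=\exp\Big(\int_t^s\tilde h_r(Z_r)\,d\tilde W_r-\frac12\int_t^s\tilde h_r^2(Z_r)\,dr\Big).
$$

By Girsanov's theorem, $(\tilde W,W^2-W^2_t)$ is a Brownian motion under $d\mathbb Q=\varrho_T^{-1}d\mathbb P$. With $a=\bar\sigma^2+\hat\sigma^2$, the *forward filtering SPDE* is

$$
d_{\mathbf B}u=\big(\tfrac12(au)''-(bu)'\big)ds+\big(\tilde hu-(\bar\sigma u)'\big)d\tilde W.\tag{3.1}
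$$

It has the form (2.1), with

$$
\mathcal A=\tfrac12a\,\partial_{\nu\nu}+(a'-b)\partial_\nu+\tfrac12a''-b',\qquad\mathcal G=-\bar\sigma\partial_\nu+\tilde h-\bar\sigma'.
$$

Assumptions 2.2–2.4 hold on $[t,T]$, under $\mathbb Q$, for the filtration of $Y$. Let $\mathbf\Gamma$ be the kernel of Theorem 2.6 and let $\hat{\mathbf\Gamma}=\mathbf\Gamma/\int\mathbf\Gamma\,d\zeta$.

**Theorem 3.2.** *Under Assumption 3.1, formula (1.2) holds for every bounded Borel function $\varphi$. The kernel $\mathbf\Gamma(t,z;\cdot,\cdot)$ solves (3.1) in the sense of distributions, with initial value $\delta_z$. The density $\hat{\mathbf\Gamma}$ satisfies (2.7), and (2.8) for $k=1$, without the factor $e^{-J}$.*

*If $b'\in bC^\alpha$, then $\mathbf\Gamma$ is a fundamental solution in the sense of Definition 2.1, and the bound for $k=2$ holds too.*

*Proof.* Integrating (2.7) shows that $\int\mathbf\Gamma\,d\zeta$ is comparable to $e^{J_{t,s}(z)}$. The bounds and the last assertion therefore follow from Theorem 2.6.

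Shift time so that $t=0$, and write $u=\mathbf\Gamma(0,z;\cdot,\cdot)$. Let $\tilde K,\tilde R$ be the fields of Lemma 2.5 with $\tilde h$ in place of $h$, and set

$$
M=\tfrac12\hat\sigma^2\partial_{\nu\nu}+(b-\bar\sigma\tilde h)\partial_\nu,\qquad Lf=e^{\tilde K}M(e^{-\tilde K}f)-\tilde Rf.
$$

The operator $L$ is admissible. We show that the kernel and the filter, each weighted by $e^{-\tilde K}$, satisfy (2.10).

*Step 1: the kernel.* Assume first that $b'\in bC^\alpha$. The Jacobian $\mathsf j_s=\det\nabla\Theta_s$ satisfies $d\mathsf j=\bar\sigma'(\Theta)\,\mathsf j\,d\tilde W$. Since

$$
\tfrac12(\bar\sigma^2u)''+\tfrac12\bar\sigma^2u''-\bar\sigma(\bar\sigma u)''=(\bar\sigma')^2u,
$$

we have $L^0u+(\tilde h-\bar\sigma')\bar\sigma'u=M^*u$. Hence (2.9) gives

$$
d[\mathsf j\,u(\Theta)]=\mathsf j\,(M^*u)(\Theta)\,ds+\mathsf j\,(\tilde hu)(\Theta)\,d\tilde W.
$$

By (2.6), the weight $e^{-\tilde K}$ removes the stochastic integral:

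$$
d\big[\mathsf j\,(e^{-\tilde K}u)(\Theta)\big]=\mathsf j\,\big(e^{-\tilde K}(M^*u-\tilde Ru)\big)(\Theta)\,ds.
$$

By continuity this holds, almost surely, for all starting points $w$ at once. Multiply by $f_s(\Theta_sw)$, integrate in $w$, return to the variable $\zeta=\Theta_sw$ and integrate by parts in $\nu$. The Gaussian bounds justify these operations, because $\tilde K$ grows at most linearly. Since $u_s\,d\zeta\to\delta_z$ and $\tilde K_0=0$, we obtain (2.10) for

$$
\pi_s(d\zeta)=e^{-\tilde K_s(\zeta)}u_s(\zeta)\,d\zeta.
$$

The distributional form of (3.1) is identity (4.14) below.

For general $b\in bC^1$, mollify $b$ in $\zeta$ in equation (3.1). The fields $\Theta,\tilde K,\tilde R$ do not change. By Theorem 2.6(iii) and dominated convergence, both (2.10) and the distributional equation pass to the limit.

*Step 2: the filter.* Let $U$ solve

$$
dU_s=(M\Theta_s^{-1})(\Theta_sU_s)\,ds+(\hat\sigma\,\partial_\nu\Theta_s^{-1})(\Theta_sU_s)\,dW^2_s,\qquad U_0=z.\tag{3.2}
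$$

The coefficients are adapted to $Y$. They are pathwise bounded by (2.5), and locally Lipschitz because $\Theta_s$ is a $C^3$ diffeomorphism.

Suppose that $d[f_s(\Theta_s)]=F(\Theta_s)\,ds+G(\Theta_s)\,d\tilde W$. Since $\langle U,\tilde W\rangle=0$, the Itô–Wentzell formula and the chain rule give

$$
d[f_s(\Theta_sU_s)]=(F+Mf)\,ds+G\,d\tilde W+\hat\sigma f'\,dW^2,\tag{3.3}
$$

with the right side evaluated at $\Theta_sU_s$.

Taking $f(\zeta)=\zeta$ shows that $\Theta_sU_s$ solves the signal equation. Its coefficients are Lipschitz in $z$, so $Z_s=\Theta_sU_s$. Taking $f=\tilde K$ shows that $N_s=\varrho_se^{-\tilde K_s(Z_s)}$ satisfies

$$
d\log N=-(\tilde R+M\tilde K)(Z)\,ds-(\hat\sigma\tilde K')(Z)\,dW^2,\qquad N_0=1.\tag{3.4}
$$

Under $\mathbb Q$ the processes $Y$ and $W^2$ are independent. Indeed, $(Y,W^2)$ solves the martingale problem with diffusion matrix $\operatorname{diag}(\theta^2,1)$. An independent pair with the same marginals solves it too, and the solution is unique by (T4) of Section 5.

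We may therefore freeze $Y$. Then (3.2) and (3.4) become equations driven by $W^2$ alone, with bounded deterministic coefficients. For any test function $f$, Itô's formula yields

$$
d[Nf(Z)]=N(\mathcal Df+Lf)(Z)\,ds+N\big(\hat\sigma(f'-\tilde K'f)\big)(Z)\,dW^2.
$$

Given $Y$, the process $N$ has bounded moments of all orders. Thus $\tilde\pi_s(f)=\mathbb E^{\mathbb Q}[N_sf(Z_s)\mid\mathcal F^Y_{0,T}]$ satisfies (2.10).

*Step 3: conclusion.* Proposition 2.9 gives $\pi_T=\tilde\pi_T$. Integrating $e^{\tilde K_T}\varphi$ against both measures, we find

$$
\mathbb E^{\mathbb Q}\big[\varrho_T\varphi(Z_T)\mid\mathcal F^Y_{0,T}\big]=\int\mathbf\Gamma(0,z;T,\zeta)\varphi(\zeta)\,d\zeta.\tag{3.5}
$$

Bayes' formula now gives (1.2). ∎

### 3.2 On the form of the statements

The following examples are not needed for the proofs. They satisfy the hypotheses of [14], whose kernel is also identified through (3.5). In both, $T=1$, $\bar\sigma=0$ and $\hat\sigma=\theta=1$.

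**Example 3.3 (For $b\in bC^1$, second derivatives may not exist).** Take $h=0$ and $z=0$, and let $u^0$ be the Gaussian density of $Z$ when $b=0$. Let $\chi$ be a smooth cutoff supported near $(s,\xi,\nu)=(1,0,0)$ and equal to $1$ in a neighbourhood of that point. For small $\gamma>0$ put

$$
P=\nu^4+6(s-1)\nu^2+3(s-1)^2,\qquad w=\chi P\log(\nu^2+1-s),\qquad u=u^0+\gamma w''>0.
$$

Define $b=0$ at $s=1$ and, for $s<1$,

$$
b=\frac\gamma u\Big[\big(\tfrac12w''-\partial_sw\big)'-\partial_\xi(\nu w'-w)\Big].
$$

Since $\partial_sP=\frac12P''$, the function $(\frac12\partial_{\nu\nu}-\partial_s)\big(P\log(\nu^2+1-s)\big)$ is parabolically homogeneous of degree two. It follows that $b\in bC^1$. By construction $\mathbf Bu=\frac12u''-(bu)'$, so $u=\mathbf\Gamma(0,0;\cdot,\cdot)$ by Proposition 2.9. Near the origin,

$$
u_1=u^0_1+\gamma(12\nu^2\log\nu^2+14\nu^2),
$$

which is not twice differentiable in $\nu$.

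**Example 3.4 (The factor $e^{-J}$ is needed).** Take $b=0$ and $z_k=(4^k,0)$. Let $\chi$ be smooth, supported in $\{|\zeta|<1/2\}$, with $\chi(0)=1$. Put

$$
h(s,\zeta)=\sqrt2\sum_{k\ge1}\sin(k\pi s)\,\chi\big(4^{-k}(\zeta-z_k)\big).
$$

Then $h\in bC^2$ and $\langle\zeta\rangle|\nabla h|$ is bounded. The flow fixes each $z_k$, and the variables $J_{0,1}(z_k)$ are independent standard Gaussians. By (2.7), $\sup_k\mathbf\Gamma(0,z_k;1,z_k)=\infty$ almost surely.

For $z$ in a bounded set, the factor can always be absorbed into $\mu$.

## 4 Proof of Theorem 2.6

### 4.1 Change of variables: proof of Lemma 2.5

By stopping, we may assume that the norms of $\sigma$ and $h$ in Assumptions 2.2 and 2.4 are bounded by a constant.

Let $f$ be a predictable $C^1$ field such that, for all $p<\infty$,

$$
\|f_r(w)\|_{L^p(\Omega)}\le C_p\langle w\rangle^{-\varepsilon},\qquad\|\nabla f_r(w)\|_{L^p(\Omega)}\le C_p.\tag{4.1}
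$$

We claim that $I_s=\int_0^sf_r\,dW_r$ satisfies, almost surely,

$$
\|I_s-I_r\|_{3/4}\le C|s-r|^{1/3}.\tag{4.2}
$$

For $|w-w'|\le1$, interpolating the bounds (4.1) gives

$$
\|f_r(w)-f_r(w')\|_{L^p(\Omega)}\le C|w-w'|^{9/10}\langle w\rangle^{-\varepsilon/10}.
$$

For large $p$, the Burkholder–Davis–Gundy inequality then gives $\mathbb E\|I_s-I_r\|^p_{W^{4/5,p}}\le C|s-r|^{p/2}$. Since $W^{4/5,p}\subset C_b^{3/4}$ for large $p$, Kolmogorov's criterion proves (4.2).

Condition (4.1) holds for the fields

$$
\nabla(\sigma\circ\Theta),\qquad\nabla^2(\sigma\circ\Theta),\qquad(\partial_i\sigma^i)\circ\Theta,\qquad\nabla(h\circ\Theta).
$$

Indeed, the first three derivatives of $\Theta$ have bounded moments by (T1). Each term in these fields contains a factor bounded by $C\langle\Theta_rw\rangle^{-\varepsilon}$. Finally, $\Theta_r(x,v)-(x+rv_1,v)$ has bounded moments, so $\|\langle\Theta_rw\rangle^{-\varepsilon}\|_{L^p(\Omega)}\le C_p\langle w\rangle^{-\varepsilon}$.

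Differentiating (2.3) and using (4.2), we get $\|\nabla\Theta_s-\nabla\Theta_r\|_{7/4}\le C|s-r|^{1/3}$. Liouville's formula for $\mathsf j_s=\det\nabla\Theta_s$ reads

$$
\log\mathsf j_s=-\int_0^s\partial_i\sigma^i(\Theta_r)\,dW_r-\frac12\int_0^s(\partial_i\sigma^k\partial_k\sigma^i)(\Theta_r)\,dr.\tag{4.3}
$$

By (4.2) this is bounded, so $(\nabla\Theta_s)^{-1}$ is bounded. The chain rule now gives (2.5).

The field $\nabla J$ also satisfies (4.2), but $J$ need not be twice differentiable. We smooth it with the heat semigroup of $\mathbb R^{d+1}$:

$$
k_s:=J_s+\int_0^s\Delta e^{(s-r)\Delta}J_r\,dr=e^{s\Delta}J_s+\int_0^s\Delta e^{(s-r)\Delta}(J_r-J_s)\,dr.
$$

The second expression and the usual heat semigroup estimates give

$$
\|\nabla k_s\|_{5/4}\le Cs^{-1/4+1/3}+C\int_0^s(s-r)^{-5/4+1/3}\,dr\le C.
$$

The first expression shows that $k$ is continuous and, by Duhamel's formula, that $k_s=J_s+\int_0^s\Delta k_r\,dr$. By interpolation, $\nabla k$ and $\nabla^2k$ are continuous. Take $K_s=k_s\circ\Theta_s^{-1}$ and $R_s=(\Delta k_s)\circ\Theta_s^{-1}+\frac12h_s^2$. ∎

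### 4.2 The parametrix expansion

Fix a sample point and an admissible operator $L$. We construct a fundamental solution $p$ of $\mathcal Dp=Lp$. Of the flow we use only (2.5) and the identity

$$
\Theta^0_{t,s}(z)=x+\int_t^s\Theta^1_{t,r}(z)\,dr,\qquad t,s\in[0,T].\tag{4.4}
$$

We speak of the *Hölder case* when $\bar b,\bar c\in bC^\beta$. Except in (4.10) and Lemma 4.2, constants depend on $\bar b,\bar c$ only through their supremum norms.

Let $D_\tau=\operatorname{diag}(\tau^{3/2},\tau^{1/2}I_d)$ and $|z|_\tau=|D_\tau^{-1}z|$. By (4.4), $|\nabla_v\Theta^0_{r,r'}|\le C|r-r'|$. Hence

$$
|\Theta_{r,r'}z-\Theta_{r,r'}z'|_\tau\le C|z-z'|_\tau\qquad\text{if }|r-r'|\le\tau\le T.\tag{4.5}
$$

For $\tau=s-t>0$ define

$$
\eta=\eta(t,z;s,\zeta)=D_\tau^{-1}(\Theta_{s,t}\zeta-z),\qquad g_\kappa(t,z;s,\zeta)=\tau^{-q}e^{-\kappa|\eta|^2}.
$$

By (4.5), $|\eta|$ is comparable to $|\zeta-\Theta_{t,s}z|_\tau$. In particular $|\zeta-\Theta_{t,s}z|\le C\sqrt\tau\,|\eta|$. The integrals of $g_\kappa$ in $z$ and in $\zeta$ are bounded.

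The next lemma replaces the stochastic control argument.

**Lemma 4.1.** *For every $\kappa>0$ there are $C,\kappa'>0$ such that, for all $k$ and all $t=t_0<\dots<t_k=s$, with $z_0=z$ and $z_k=\zeta$,*

$$
\int\prod_{i=1}^kg_\kappa(t_{i-1},z_{i-1};t_i,z_i)\,dz_1\cdots dz_{k-1}\le C^kg_{\kappa'}(t,z;s,\zeta).
$$

*Proof.* Let $\tau_i$ and $\eta^{(i)}$ correspond to the $i$-th factor. Write

$$
\Theta_{s,t}\zeta-z=\sum_i\big(\Theta_{t_{i-1},t}\,\Theta_{t_i,t_{i-1}}z_i-\Theta_{t_{i-1},t}\,z_{i-1}\big).
$$

By (4.5), the inequality $|\cdot|_\tau\le(\tau_i/\tau)^{1/2}|\cdot|_{\tau_i}$ and Cauchy–Schwarz,

$$
|\eta|\le C\sum_i(\tau_i/\tau)^{1/2}|\eta^{(i)}|\le C\Big(\sum_i|\eta^{(i)}|^2\Big)^{1/2}.
$$

Thus $\prod g_\kappa\le e^{-\kappa'|\eta|^2}\prod g_{\kappa/2}$, with $\kappa'$ independent of $k$. Bound the factor with the longest time step by $(k/\tau)^q$. Then integrate the other factors one at a time, moving outwards from that step. Each contributes a constant. ∎

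Below, $g$ denotes $g_\kappa$ with a rate $\kappa$ that is decreased finitely many times.

**The parametrix.** Put $\mathbf e_i(\rho)=(-\rho\,\delta_{i1},e_i)\in\mathbb R^{d+1}$ and $\mathbf e_i=\mathbf e_i(1)$. By (4.4),

$$
\ell_i:=\sqrt\tau\,\partial_i\eta=\Big(-\frac1\tau\int_t^s\partial_i\Theta^1_{s,r}(\zeta)\,dr,\ \partial_i\Theta^v_{s,t}(\zeta)\Big).
$$

This vector does not depend on $z$. By (2.5), $|\ell_i-\mathbf e_i|\le C\tau^\beta$ and $\|\ell_i\|_{1+\beta}\le C$. For smooth $G$,

$$
\sqrt\tau\,\partial_i[G(\eta)]=\nabla G\cdot\ell_i,\qquad\tau\,\partial_{ij}[G(\eta)]=\nabla^2G[\ell_i,\ell_j]+\sqrt\tau\,\nabla G\cdot\partial_j\ell_i.\tag{4.6}
$$

Let $\mathcal N_\Sigma$ be the centred Gaussian density with covariance $\Sigma$. Define

$$
p_0(t,z;s,\zeta)=\tau^{-q}\mathcal N_{\Sigma(z)}(\eta),\qquad\Sigma(z)=\int_0^1\bar a^{ij}_{t+\rho\tau}(\Theta_{t,t+\rho\tau}z)\,\mathbf e_i(\rho)\otimes\mathbf e_j(\rho)\,d\rho.
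$$

The matrix $\Sigma$ is bounded and $\beta$-Hölder in $z$. It is uniformly positive definite, because its quadratic form at $(x,v)$ is at least $m\int_0^1|v-\rho xe_1|^2d\rho$. Hence $|\nabla_\nu^kp_0|\le C\tau^{-k/2}g$ for $k\le2$.

Equivalently, $p_0$ is the Gaussian density with covariance $\int_t^s\bar a^{ij}_r(\Theta_{t,r}z)\,\mathbf e_i(r-t)\otimes\mathbf e_j(r-t)\,dr$, evaluated at $\Theta_{s,t}\zeta-z$. That point is constant along characteristics, so $\mathcal D$ acts only on the covariance. Therefore $H:=(L-\mathcal D)p_0$ is given by

$$
\begin{aligned}
\tau^{q+1}H={}&\tfrac12\bar a^{ij}_s(\zeta)\nabla^2\mathcal N_\Sigma[\ell_i,\ell_j]-\tfrac12\bar a^{ij}_s(\Theta_{t,s}z)\nabla^2\mathcal N_\Sigma[\mathbf e_i,\mathbf e_j]\\
&+\sqrt\tau\,\nabla\mathcal N_\Sigma\cdot\big(\tfrac12\bar a^{ij}\partial_j\ell_i+\bar b^i\ell_i\big)+\tau\,\bar c\,\mathcal N_\Sigma.
\end{aligned}\tag{4.7}
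$$

The bounds on $\ell_i-\mathbf e_i$ and on $\zeta-\Theta_{t,s}z$ give

$$
|H|\le C\tau^{\beta/2-1}g.\tag{4.8}
$$

**The series.** Let $\delta=\beta/8$ and

$$
(F\otimes G)(t,z;s,\zeta)=\int_t^s\!\!\int F(t,z;r,w)\,G(r,w;s,\zeta)\,dw\,dr.
$$

By (4.8), Lemma 4.1 and Dirichlet's integral, $|H^{\otimes k}|\le C^k\tau^{k\delta-1}g/\Gamma_{\rm Euler}(k\delta)$, with the same $g$ for all $k$. We may therefore define

$$
\Phi=\sum_{k\ge1}H^{\otimes k}=H+\Phi\otimes H,\qquad p=p_0+\Phi\otimes p_0,
$$

and we obtain

$$
|\Phi|\le C\tau^{\delta-1}g,\qquad|p-p_0|\le C\tau^\delta g,\qquad|\nabla_\nu p|\le C\tau^{-1/2}g.\tag{4.9}
$$

By dominated convergence, $p$ is continuous in $z$, and $p,\nabla_\nu p$ are continuous in $(s,\zeta)$. For the same reason, $p$ converges pointwise when $\bar b,\bar c$ converge pointwise and boundedly.

In the Hölder case, (4.7) also gives

$$
|H(\zeta)-H(\zeta')|\le C\tau^{-1-3\beta/2}|\zeta-\zeta'|^\beta\big(g(\zeta)+g(\zeta')\big),
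$$

where only the last variable is displayed. Take the geometric mean of this bound and (4.8), with weights $1/8$ and $7/8$. Using $\Phi=H+\Phi\otimes H$, we get

$$
|\Phi(\zeta)-\Phi(\zeta')|\le C\tau^{\delta-1}|\zeta-\zeta'|^\delta\big(g(\zeta)+g(\zeta')\big).\tag{4.10}
$$

**Initial values.** In $\int p_0\varphi\,dz$ substitute $z=\Theta_{s,t}\zeta-D_\tau\eta$. Replacing $\Sigma(z)$ by $\Sigma(\Theta_{s,t}\zeta)$ changes $p_0$ by at most $C\tau^{\beta/2}g$. Together with (4.9), this shows that

$$
\int p(t,z;s,\zeta)\varphi(z)\,dz-\varphi(\Theta_{s,t}\zeta)\longrightarrow0\qquad(s\downarrow t),\tag{4.11}
$$

and likewise for $p_0$. The convergence is locally uniform in $\zeta$ if $\varphi$ is continuous with at most exponential growth. It is uniform if $\varphi$ is bounded and uniformly continuous.

Similarly, the substitution $\zeta=\Theta_{t,s}(z+D_\tau\eta)$ and (2.5) give $p\,d\zeta\to\delta_z$.

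**Lemma 4.2.** *In the Hölder case, $\nabla^2_\nu p$ is continuous in $(s,\zeta)$, $|\nabla_\nu^2p|\le C\tau^{-1}g$, and $\mathcal Dp=Lp$ for $s>t$.*

*Proof.* Fix $(t,z)$. Write $\Phi_r(w)=\Phi(t,z;r,w)$, $\rho=s-r$ and

$$
\Pi_r(s,\zeta)=\int\Phi_r(w)\,p_0(r,w;s,\zeta)\,dw.
$$

If $\rho\ge\tau/2$, Lemma 4.1 gives $|\nabla_\nu^2\Pi_r|\le C(r-t)^{\delta-1}\tau^{-1}g$.

If $\rho<\tau/2$, put $w_0=\Theta_{s,r}\zeta$ and substitute $w=w_0-D_\rho y$, so that $\eta(r,w;s,\zeta)=y$. The last term in (4.6) contributes at most $C\tau^{\delta-1}\rho^{-1/2}g$ to $\partial_{ij}\Pi_r$. Since $\ell_i$ does not depend on $w$ and $\int\nabla^2\mathcal N_{\Sigma(w_0)}\,dy=0$, the other term equals

$$
\rho^{-1}\int\Big(\Phi_r(w)\nabla^2\mathcal N_{\Sigma(w)}(y)-\Phi_r(w_0)\nabla^2\mathcal N_{\Sigma(w_0)}(y)\Big)[\ell_i,\ell_j]\,dy.
$$

Here $|w-w_0|\le C\sqrt\rho\,|y|$ and $g(t,z;r,w_0)\le Cg(t,z;s,\zeta)$. By (4.10), the Hölder continuity of $\Sigma$ and Lemma 4.1, this term is at most $C\tau^{\delta-1}\rho^{\delta/2-1}g$.

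These bounds are uniformly integrable in $r$, locally in $(s,\zeta)$. This proves the first two assertions.

Along a characteristic, $\Pi_r(s,\cdot)$ tends to $\Phi_r$ as $s\downarrow r$, by (4.11). For $s>r$ we have $\mathcal D\Pi_r=L\Pi_r-\int\Phi_r(w)H(r,w;\cdot)\,dw$. The bounds just obtained allow us to integrate in $r$ by Fubini's theorem:

$$
(\mathcal D-L)(\Phi\otimes p_0)=\Phi-\Phi\otimes H=H=-(\mathcal D-L)p_0.\qquad∎
$$

### 4.3 The lower bound

**Lemma 4.3.** *Let $f$ be bounded on $(t,t_1]\times\mathbb R^{d+1}$, with $f,\nabla_\nu f,\nabla_\nu^2f$ continuous. Suppose that $\liminf_{s\downarrow t}\inf f_s\ge0$ and that $\mathcal Df\ge Lf$ wherever $f<0$. Then $f\ge0$.*

*Proof.* For large $A$, the function $\chi=e^{As}\langle\Theta_s^{-1}\zeta\rangle^2$ satisfies $(\mathcal D-L)\chi\ge1$. For $\gamma>0$, the function $F=f+\gamma\chi$ is positive near $s=t$ and for large $|\zeta|$.

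Suppose $F$ has a zero, and take one with minimal time. There $f<0$, $\nabla_\nu F=0$ and $\nabla_\nu^2F\ge0$. By continuity, $LF\ge-\gamma/2$ nearby, and hence $\mathcal DF\ge\gamma/2$ nearby. So $F$ is negative slightly earlier on the same characteristic, a contradiction. Now let $\gamma\to0$. ∎

**Lemma 4.4.** *There is a constant $C$ such that $p\ge C^{-1}\tau^{-q}e^{-C|\eta|^2}$.*

*Proof.* The constants below do not involve Hölder norms of $\bar b,\bar c$. By mollification it therefore suffices to treat the Hölder case.

By (4.11), Lemma 4.3 applies to $\int p\varphi\,dz$ for $0\le\varphi\in C_c$, and gives $p\ge0$. Applied on $(r,T]$ to the difference of the two sides, with either sign, it also gives

$$
p(t,z;s,\zeta)=\int p(t,z;r,w)\,p(r,w;s,\zeta)\,dw.\tag{4.12}
$$

Write $\eta=(\eta_0,\dots,\eta_d)$. Our barrier is $G=e^{-\Lambda Q(\eta)}$, where $\Lambda\ge1$ and

$$
Q(\eta)=(\eta_0+\eta_1)^2+(2\eta_0+\eta_1)^2+\eta_2^2+\dots+\eta_d^2.
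$$

We have $\tau\mathcal D\eta=-E\eta$, with $E=\operatorname{diag}(\frac32,\frac12I_d)$. Hence (4.6) gives

$$
\frac{\tau(\mathcal D-L)G}{\Lambda G}\le\nabla Q\cdot E\eta-\frac{m\Lambda}2\sum_{i=1}^d(\nabla Q\cdot\ell_i)^2+C(1+|\eta|).\tag{4.13}
$$

The linear forms $\nabla Q\cdot\mathbf e_i$ vanish simultaneously only on the line $\eta=\eta_0(1,-2,0,\dots,0)$. On this line $\nabla Q\cdot E\eta=-\eta_0^2$. By compactness of the unit sphere, there is $\kappa>0$ such that, for all large $\Lambda$,

$$
\nabla Q\cdot E\eta-\frac{m\Lambda}2\sum_{i=1}^d(\nabla Q\cdot\mathbf e_i)^2\le-\kappa|\eta|^2.
$$

Fix such a $\Lambda$, large enough that also $\tau^qp_0\ge2\gamma G$ for some $\gamma>0$. Since $|\ell_i-\mathbf e_i|\le C\tau^\beta$, there are $\tau_0,r_0>0$ such that the right side of (4.13) is negative for $\tau\le\tau_0$ and $|\eta|\ge r_0$.

Let $f=\tau^qp-\gamma G$. By (4.9), $f\ge\gamma G-C\tau^\delta$. Thus $\liminf_{s\downarrow t}\inf f_s\ge0$ and, after decreasing $\tau_0$, we have $f\ge0$ for $|\eta|\le r_0$. For $|\eta|\ge r_0$ we have $(\mathcal D-L)f\ge q\tau^{q-1}p\ge0$. Lemma 4.3 gives $f\ge0$, which is the claim for $\tau\le\tau_0$.

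To double the range of $\tau$, take the midpoint $r$ in (4.12) and restrict the integral to $\{w:|\eta(t,z;r,w)|\le1\}$. This set has measure at least $\tau^q/C$. On it, $|\eta(r,w;s,\zeta)|\le C(1+|\eta(t,z;s,\zeta)|)$ by (4.5). So the claim holds for $\tau\le2\tau_0$, with a new constant. Finitely many doublings reach $T$. ∎

### 4.4 Return to the SPDE

The operator $Lf=e^{-K}L^0(e^Kf)-Rf$ is admissible, with $\bar a=a-\sigma\sigma^*$. It falls in the Hölder case if $b,c\in\mathbf{bC}^\alpha$. Let $p$ be its kernel and define

$$
\mathbf\Gamma(t,z;s,\zeta)=e^{K_s(\zeta)-K_t(z)}\,p(t,z;s,\zeta).
$$

The series for $p$ uses only data up to time $s$, so $\mathbf\Gamma$ is adapted. By (2.6),

$$
|K_s(\zeta)-K_t(z)-J_{t,s}(z)|\le C(\tau+\sqrt\tau\,|\eta|).
$$

The exponential of this error is absorbed by the Gaussians, and $\nabla K,\nabla^2K$ are bounded. Thus §§4.2–4.3 give (i), (iii) and the estimate in (ii).

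Now let $b,c\in\mathbf{bC}^\alpha$. By (2.6), $de^{K(\Theta)}=e^{K(\Theta)}\big(h(\Theta)\,dW+R(\Theta)\,ds\big)$. Together with $\mathcal Dp=Lp$, this gives (2.9).

It remains to deduce (2.2), without differentiating $u$ in $\xi$. Let $\psi_s(\zeta)$ be smooth with compact support. Itô's formula and (4.3) give

$$
d[\mathsf j\,\psi(\Theta)]=\mathsf j\,\big(\mathbf B\psi+(\mathcal S^*)^2\psi-\mathcal T^*\psi\big)(\Theta)\,ds+\mathsf j\,(\mathcal S^*\psi)(\Theta)\,dW.
$$

Apply the product rule to this identity and (2.9), and integrate in $w$. The integrands are pathwise bounded with bounded support, so (T3) applies. Return to the variable $\zeta$ and integrate by parts in $\nu$. Since $L^0u+\mathcal S^2u-\mathcal Tu+\mathcal S(hu)=\mathcal Au$, the result is

$$
d\!\int u\psi\,d\zeta=\Big(\int(u\,\mathbf B\psi+\psi\,\mathcal Au)\,d\zeta\Big)ds+\Big(\int\psi\,\mathcal Gu\,d\zeta\Big)dW.\tag{4.14}
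$$

Take $\psi_s(\xi,\nu)=\phi(\xi-(s-t_0)\nu_1,\nu)$, so that $\mathbf B\psi=0$, and let $\phi$ tend to a Dirac mass. The fields $\mathcal Au$ and $\mathcal Gu$ are locally bounded and continuous in space. Hence (4.14) converges in probability to (2.2). This proves Theorem 2.6. ∎

### 4.5 Proof of Proposition 2.9

Let $\pi$ be the difference of two solutions. Fix $s>0$ and $\varphi\in C_c^\infty$.

The reflection $(r,\xi)\mapsto(T-r,-\xi)$ preserves (2.5), (4.4) and admissibility, and it turns $\mathcal D$ into $-\mathcal D$. Integrate the parametrix of the reflected problem against $\varphi$, and reflect back. This gives a function $f_r$, $r<s$, which is a test function on $[0,s']$ for every $s'<s$. By (4.8) and (4.11),

$$
|\mathcal Df_r+Lf_r|\le C(s-r)^{\beta/2-1}\|\varphi\|_0,\qquad\|f_r-\varphi\circ\Theta_{r,s}\|_0\to0\quad(r\uparrow s).
$$

The function $\varphi\circ\Theta_{r,s}$ is itself a test function, so (2.10) gives $\pi_r(\varphi\circ\Theta_{r,s})\to\pi_s(\varphi)$. Hence $\pi_r(f_r)\to\pi_s(\varphi)$. Use (2.10) with $f$ and take the supremum over $\|\varphi\|_0\le1$:

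$$
\|\pi_s\|_{TV}\le C\int_0^s(s-r)^{\beta/2-1}\|\pi_r\|_{TV}\,dr.
$$

Iterating this inequality gives $\pi=0$. ∎

## 5 Tools from stochastic calculus

Besides elementary Itô calculus and the textbook facts named above, we used the following results.

**(T1) Stochastic flows** [10, §4.6]. If $\sigma$ is predictable and $\|\sigma_s\|_{3+\alpha}$ is bounded by a constant, then (2.3) defines a flow of $C^3$ diffeomorphisms. Its derivatives of orders one to three are jointly continuous and solve the differentiated equations. Their moments of every order are bounded uniformly in $(s,w)$.

**(T2) Itô–Wentzell formula** [15, Thm. 1.17]. Let $d\psi_s(w)=F_s(w)\,ds+G_s(w)\,dW_s$, with $\psi,\nabla\psi,\nabla^2\psi$ jointly continuous. Let $F,G,\nabla G$ be predictable, locally bounded and continuous in $w$. Then, for an Itô process $U$,

$$
d[\psi_s(U_s)]=F\,ds+G\,dW+\nabla\psi\cdot dU+\tfrac12\nabla^2\psi:d\langle U\rangle+\nabla G\cdot d\langle U,W\rangle.
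$$

**(T3) Stochastic Fubini theorem** [17]. If $G$ is jointly measurable and predictable, and $\int\big(\int_0^T|G_s(w)|^2ds\big)^{1/2}dw<\infty$ almost surely, then the integrals in $dw$ and $dW$ commute.

**(T4) Martingale problems** [16, Thm. 7.2.1]. Consider a driftless diffusion whose matrix is bounded, measurable, uniformly positive definite, and Hölder continuous in space uniformly in time. Its martingale problem has a unique solution for each initial law.
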